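\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}[1]{\par\smallskip\noindent{\it #1:}\ }
\newcommand{\epf}{\hfill$\Box$\par\medskip}
\begin{document}

\title{The existence of extremal Hermitian metrics\\ in a K-Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every compact Riemann surface, with arbitrarily prescribed singular points and angles, carries an extremal Hermitian metric of finite area and finite Calabi energy. The curvature grows at most logarithmically at the singular points, and for generic angles it is continuous except at one of them. This last logarithm cannot be avoided in general. We also show that an extremal metric with bounded curvature satisfies $K_{,zz}=0$ when all angles are less than $2\pi$, and that this can fail once one angle is larger.
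\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemann surface. Distinct points $p_1,\dots,p_n\in M$ $(n\ge1)$ and positive numbers $\alpha_1,\dots,\alpha_n$ define a K-Surface $M_{\{\alpha_1,\dots,\alpha_n\}}$. By a metric in this K-Surface we mean a conformal metric $g$ with two properties:
\begin{description}
\item[](i) $g$ is smooth on $M^*=M\setminus\{p_1,\dots,p_n\}$;
\item[](ii) $g$ has angle $2\pi\alpha_i$ at $p_i$, that is, in a complex coordinate centered at $p_i$,
$$g=e^{2\varphi}|z|^{2\alpha_i-2}|dz|^2\quad\mbox{with $\varphi$ continuous.}$$
\end{description}
The complex structure and the points $p_i$ are fixed throughout the paper.

The problem behind this subject is to extend the uniformization theorem, by finding a distinguished kind of metric that occurs in every K-Surface. Constant curvature is too narrow a condition. Such a metric exists when $\chi(M)+\sum(\alpha_i-1)\le0$ \cite{He,Mc,Tr}, and under further hypotheses when this number is positive \cite{Tr,LT,BDM}. But in every genus there are K-Surfaces without one \cite{LT,MP}.

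For this reason X.~X.~Chen \cite{C99,C00} proposed to use the Calabi energy
\begin{equation}
E(g)=\int_{M^*}K^2\,dg,
\end{equation}
where $K$ is the Gauss curvature. Its Euler--Lagrange equation at fixed area is
\begin{equation}\label{EL}
\Delta_gK+K^2=C\quad\mbox{on }M^*,
\end{equation}
with $C$ a constant. Equivalently, the quadratic differential $K_{,zz}dz^2$ is holomorphic on $M^*$. Following \cite{C99,CCW,CWX}, a solution of (\ref{EL}) with finite area and finite energy is called an {\it extremal} (Hermitian) metric. It is called a {\it HCMU} metric if $K_{,zz}=0$ and $K$ is not constant.

HCMU metrics are by now well understood. They are glued from rotationally symmetric ones, the footballs \cite{CCW}; they are described by meromorphic $1$-forms \cite{LZ,CW}; and their possible angles are known in every genus when the points and the complex structure may vary \cite{LX}. However, they are rare. We recall a case of Chen's obstruction theorem.

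\head{Theorem 1 \cite{C00}.}{\it If no $\alpha_i$ is an integer and $M_{\{\alpha_1,\dots,\alpha_n\}}$ carries a HCMU metric, then $M=S^2$ and $n\le2$.}
\medskip

Thus many K-Surfaces carry neither a metric of constant curvature nor a HCMU metric, and we know of no earlier existence theorem for extremal metrics in them. In this paper we solve the existence problem for all K-Surfaces. For a nonempty set $I\subset\{1,\dots,n\}$ put
$$\chi_I=\chi(M)-|I|+\sum_{j\notin I}(\alpha_j-1),\qquad \beta_i=\chi_{\{i\}}.$$
Our main result is the following.

\head{Theorem A.}{\it Every K-Surface $M_{\{\alpha_1,\dots,\alpha_n\}}$ carries an extremal metric. It can be chosen so that, for some real constants $c_i$,
\begin{equation}\label{log}
K+c_i\log|z|\ \mbox{ is continuous at }p_i\qquad(1\le i\le n).
\end{equation}
If for some $i$ either $\beta_i<0$, or neither $\beta_i$ nor $\alpha_i$ is an integer, then one can take $c_j=0$ for all $j\ne i$.}
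\medskip

The last hypothesis holds for generic angles. It holds, for instance, whenever two non-integral $\alpha_i$ differ by a non-integer, and whenever $n=1$ and the genus is positive.

The constants $c_i$ are Lagrange multipliers. Let $\psi$ be continuous on $M$ with $\Delta_g\psi\in L^2(dg)$ in the sense of distributions. By Green's formula, the derivative of $E+C\cdot\mathrm{Area}$ along $e^{2t\psi}g$ is $4\pi\sum c_i\psi(p_i)$. So for generic angles, our metric is a critical point of $E$ when one fixes the area and the conformal factor at a single point.

Theorem A is deduced from the next theorem, in which footballs are glued to a hyperbolic or a flat surface.

\head{Theorem B.}{\it Let $I\subset\{1,\dots,n\}$ be nonempty, and assume one of the following:
\begin{description}
\item[]{\rm(1)} $\chi_I<0$;
\item[]{\rm(2)} $I=\{i\}$, $\beta_i>0$, and neither $\beta_i$ nor $\alpha_i$ is an integer.
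\end{description}
Then $M_{\{\alpha_1,\dots,\alpha_n\}}$ carries infinitely many extremal metrics with $C=1$ which satisfy {\rm(\ref{log})} with $c_j=0$ for $j\notin I$. In case {\rm(1)}, $c_i>0$ for $i\in I$.}
\medskip

No two of these metrics are proportional. In particular the uniqueness question in \cite[Remark 4]{CCW} has a negative answer in every K-Surface with $n>\chi(M)$.

One may ask whether all the $c_i$ can be made to vanish. In general they cannot.

\head{Theorem C.}{\it Suppose that all $\alpha_i<1$. Then every extremal metric with bounded curvature satisfies $K_{,zz}=0$, and $K$ is constant if $n>\chi(M)$. If moreover $M=S^2$, $n\ge3$ and $2+\sum(\alpha_i-1)>2\min\alpha_i$, there is no extremal metric with bounded curvature.}
\medskip

In the last situation the smallest $\alpha_i$ has $0<\beta_i<1$. So Theorem A gives an extremal metric with exactly one logarithm, and this is optimal. The bound on the angles in Theorem C is also sharp.

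\head{Theorem D.}{\it Let $\alpha\ne\beta$ lie in $(0,1)$, and let $z_1,z_2\in\mathbb C\setminus\{0\}$ with $|z_1|\ne|z_2|$. For all small $\varepsilon>0$, the K-Surface $S^2_{\{\alpha,\beta,1+\varepsilon,1-\varepsilon\}}$ with singular points $0,\infty,z_1,z_2$ carries an extremal metric whose curvature is continuous on $S^2$ and satisfies $K_{,zz}\not\equiv0$.}
\medskip

The closest earlier results on general solutions of (\ref{EL}) are rigidity theorems, due to Chen \cite{C99} for cusps and to Wang and Zhu \cite{WZ} for small angles. They say that only constant curvature metrics and footballs occur. The theorem of \cite{WZ} is usually quoted with finite area and energy as its only analytic hypotheses (see \cite{CWX,MW}). In that form it conflicts with Theorem B, and already with the elementary examples in Remark 1 below; a hypothesis excluding the logarithm is needed. With such a hypothesis, Theorem C extends it to all angles less than $2\pi$, by Calabi's integration by parts \cite{Ca}.

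Bubbles attached along cusps appear in Chen's compactness theorem \cite{C98}. The general scheme of our gluing argument is familiar from \cite{BP,AP}, and the use of finitely many asymptotic parameters to remove a cokernel from \cite{MPU}. Two points are particular to our problem. The logarithm in $K$ allows a football to be joined to a hyperbolic cusp by an exact solution (Lemma 2). The same logarithm removes the degeneracy of the football when its angle is a multiple of $2\pi$ (Proposition 2).

\section{Proof of Theorem B}

\subsection{Preliminaries}

Write $z=e^{-(s+\sqrt{-1}\theta)}$, $g=e^{2u}(ds^2+d\theta^2)$ and $U=(u,K)$. The metric $g$ has curvature $K$ and satisfies (\ref{EL}) with $C=1$ if and only if
\begin{equation}\label{sys}
\Delta U+N(U)=0,\qquad N(U)=e^{2u}\,(K,\ K^2-1).
\end{equation}
We have
$$N'(U)=e^{2u}\begin{pmatrix}2K&1\\2(K^2-1)&2K\end{pmatrix}.$$
The notation $a\lesssim b$ means that $a$ is at most a constant times $b$, with a constant independent of the small parameters $\ell,\lambda$ introduced below. The function $N$ and its first two derivatives are $\lesssim e^{2u}(1+K^2)$.

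A solution independent of $\theta$ is called {\it radial}, and a dot denotes $d/ds$. For rotationally symmetric metrics we use the momentum coordinate $x$ (cf. \cite{HS}), defined by $dx=e^{2u}ds$, and the profile $\phi(x)=e^{2u}$. Then
$$g=\frac{dx^2}{\phi}+\phi\,d\theta^2,\qquad \dot u=\frac{\phi'}2,\qquad K=-\frac{\phi''}2,\qquad \dot K=-\frac{\phi\phi'''}2 .$$
The $x$-derivative of $\Delta_gK+K^2=(\phi K_x)_x+K^2$ is $\phi^{-1}(\phi^2K_{xx})_x$. Hence (\ref{EL}) holds for some $C$ if and only if
\begin{equation}\label{ode}
\phi^2\phi''''=-2\kappa
\end{equation}
for a constant $\kappa$. In that case
\begin{equation}\label{kappa}
\kappa=(C-K^2)e^{2u}-2\dot u\dot K=4z^2K_{,zz}.
\end{equation}
If $C>0$, the metric $\sqrt C\,g$ solves (\ref{sys}), in the same coordinate $s$ and with $\kappa$ replaced by $\kappa/\sqrt C$. We call this step {\it normalizing}.

Suppose that a solution of (\ref{ode}) is positive on $[x_*,b)$ and that
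\begin{equation}\label{zero}
\phi=2\alpha(b-x)+O((b-x)^{3/2}),\qquad \phi''=O(1+|\log(b-x)|).
\end{equation}
Put $t=\int_{x_*}^xdx/\phi$. Then $2\alpha t+\log(b-x)$ is continuous at $b$, so $u+\alpha t$ has a limit and $K=O(1+t)$. The equation gives $\ddot u,\ddot K=O(e^{-\alpha t})$. Therefore, as $t\to+\infty$,
\begin{equation}\label{tip}
e^{2u}(1+K^2)=O(e^{-\alpha t}),\qquad (u,K)=(-\alpha,c)\,t+\mathrm{const}+O(e^{-\alpha t}).
\end{equation}
The expansion may be differentiated twice, and $c=\kappa/(2\alpha)$ by (\ref{kappa}). Thus $g$ has angle $2\pi\alpha$ at $z=0$ and satisfies (\ref{log}). These estimates are uniform in a family if (\ref{zero}) and $\phi\gtrsim b-x$ are.

The footballs of \cite{C00,CCW} are the solutions with $\kappa=0$. For $\alpha>0$ and $\beta\ge0$ let
$$P_{\beta,\alpha}(x)=\frac{2x(b-x)\big(\beta(b-x)+\alpha x\big)}{b^2},\qquad 0<x<b=2\sqrt{\alpha^2-\alpha\beta+\beta^2}.$$
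Here $K$ is affine in $x$, with end values $(4\beta-2\alpha)/b$ and $(4\alpha-2\beta)/b$, and $C=1$. Let $F_{\beta,\alpha}(t)$, $t\in\R$, be the corresponding radial solution, with $t=0$ at $x=b/2$. Then $\dot u\to\beta$ as $t\to-\infty$ and $\dot u\to-\alpha$ as $t\to+\infty$. When $\beta=0$ the first end is a cusp, and $K$ increases from $-1$ to $2$.

Next let $R=(u,K)$ be any radial solution and $V=N'(R)$. The $k$-th Fourier coefficient $w$ of a solution of $\Delta W+VW=f$ satisfies
\begin{equation}\label{mode}
\ddot w-k^2w+Vw=f_k.
\end{equation}
From $\ddot R=-N(R)$ and $\partial_uN=2N$ one checks that
$$Z_\pm=e^{\pm ks}(\dot u\pm k,\ \dot K)$$
solve (\ref{mode}) with $f_k=0$. They come from the holomorphic vector fields $z^{1\mp k}\partial_z$. The matrix $V$ is symmetric for the bilinear form $[v,w]=v_1w_2+v_2w_1$. So the Wronskian $\omega(w,Z)=[\dot w,Z]-[w,\dot Z]$ satisfies
\begin{equation}\label{wr}
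\frac d{ds}\,\omega(w,Z_\pm)=[f_k,Z_\pm],
\end{equation}
and $\omega$ is a symplectic form on the four-dimensional space of homogeneous solutions.

\head{Proposition 1.}{\it Let $R=F_{\beta,\alpha}$, and let $w$ solve {\rm(\ref{mode})} on $\R$ with $f_k=0$.\\
{\rm(1)} If $k=0$ and $w=O(e^{-t/2})$, then $w=0$.\\
{\rm(2)} If $k\ge1$, $k\ne\beta$ and $w=O(e^{|t|/2})$, then $w$ is a multiple of $Z_+$, and $w=0$ unless $k=\alpha$.\\
{\rm(3)} If $\beta=0$ and $k=\alpha$, the first component of $e^{kt}Z_+$ has a nonzero limit as $t\to+\infty$.}

\pf{Proof} (1) We have $w(t)=-\int_t^\infty(y-t)V(y)w(y)\,dy$. Hence
$$\sup_{t\ge T}e^{t/2}|w|\le4\sup_{t\ge T}|V|\cdot\sup_{t\ge T}e^{t/2}|w|.$$
Since $V\to0$, $w$ vanishes for large $t$, and so everywhere.

(2) The equation gives $\dot w=O(e^{|t|/2})$. Letting $t\to-\infty$ we get $\omega(w,Z_+)=0$, and letting $t\to+\infty$ we get $\omega(w,Z_-)=0$. Each term of $\omega(Z_+,Z_-)$ is a bounded function times $\dot K$ or $\ddot K$. These tend to $0$ at $+\infty$, so $\omega(Z_+,Z_-)=0$.

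As $t\to-\infty$, the first components of $e^{\mp kt}Z_\pm$ tend to $\beta\pm k\ne0$. Thus $Z_+$ and $Z_-$ are independent and span a Lagrangian plane, which must contain $w$. The growth of $w$ at $-\infty$ excludes $Z_-$. If $k\ne\alpha$, its growth at $+\infty$ excludes $Z_+$.

(3) This component is $e^{2\alpha t}(\dot u+\alpha)=e^{2\alpha t}\int_t^\infty Ke^{2u}$. Now $K\to2$, and $e^{2\alpha t+2u}$ has a positive limit.\epf

\subsection{Two families of radial solutions}

Consider radial solutions $R=(u,K)$ on a fixed half-line of positive $s$, depending on a small $\ell>0$ and a small vector $\lambda$, together with numbers $L=L(\ell,\lambda)$. We call such a family a {\it cap of type $(\beta,\alpha)$} if:
\begin{description}
\item[](R1) as $(\ell,\lambda)\to0$, $L\to\infty$ and $R(L+t)\to F_{\beta,\alpha}(t)$ locally uniformly;
\item[](R2) $e^{2u}(1+K^2)\lesssim e^{-\alpha(s-L)}$ for $s\ge L$, and $e^{2u}(1+K^2)\lesssim s^{-2}+(1+L-s)^{-2}$ for $s\le L$;
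\item[](R3) for some $c=c(\ell,\lambda)$, as $s\to\infty$, $\dot R\to(-\alpha,c)$ and $R-(-\alpha,c)s$ has a finite limit;
\item[](R4) either neither $\beta$ nor $\alpha$ is an integer, or else $\beta=0$, $|\dot R|\lesssim1$ and $c\gtrsim L^{-3}$.
\end{description}

\head{Lemma 1.}{\it Let $\alpha,\beta>0$. For small $\lambda\in\R^2$ there are radial solutions $R_\lambda$ on $\R$, continuous in $\lambda$, with $R_0=F_{\beta,\alpha}$. They satisfy {\rm(\ref{tip})} uniformly as $t\to+\infty$. As $t\to-\infty$, uniformly in $\lambda$,
$$e^{2u}(1+K^2)=O(e^{\beta t/2}),\qquad R_\lambda=v_\lambda t+q_\lambda+O(e^{\beta t/2}),$$
and the expansion may be differentiated twice. Here $v_\lambda,q_\lambda$ are continuous in $\lambda$, and $v_\lambda=(\beta,0)+\lambda+o(|\lambda|)$.}

\pf{Proof} Put $P=P_{\beta+\lambda_1,\alpha}$ and $\kappa=-2\beta\lambda_2$. We look for $\phi=P+\rho$ with
$$\rho''''=-2\kappa(P+\rho)^{-2},\qquad \rho=\rho'=0\ \mbox{ at }x=0,\ b.$$
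Let $|f|\le P^{-2}$. Integrate $f$ four times from $b/2$, and subtract the cubic that has the same values and first derivatives at $0$ and $b$. This solves $\rho''''=f$ with the boundary conditions, and
$$|\rho''|\lesssim1+|\log P|,\qquad |\rho|\lesssim P^{3/2}.$$
For small $\kappa$, the contraction principle in the norm $\sup|\rho|/P$ therefore gives a solution with $|\rho|\le P/2$, continuous in $\lambda$. Its constant $C$ tends to $1$ as $\lambda\to0$. We normalize it and put $t=0$ at $x=b/2$. Now (\ref{tip}) applies at both ends, and by (\ref{kappa})
$$v_\lambda=\Big(\beta+\lambda_1,\ \frac{\beta\lambda_2}{(\beta+\lambda_1)\sqrt C}\Big).$$
This proves the lemma.\epf

\head{Remark 1:} Take $\lambda_1=0$ and $\lambda_2\ne0$. We get a metric in $S^2_{\{\alpha,\beta\}}$, with any two angles, which solves (\ref{EL}) and has finite area and energy. By (\ref{kappa}) it has $K_{,zz}\ne0$. These are the examples mentioned in the introduction.

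\medskip
The second family joins a football with a cusp to the hyperbolic cusp $(u,K)=(-\log s,-1)$ through a thin neck.

\head{Lemma 2.}{\it Let $\alpha>0$. On some half-line there is a cap $R_{\ell,\lambda}$, $\lambda\in\R^2$, of type $(0,\alpha)$, continuous in $\lambda$ in $C^2_{loc}$. As $\ell\to0$ it converges in $C^2_{loc}$, uniformly in $\lambda$, to radial solutions $R_{0,\lambda}$ which depend smoothly on $\lambda$. Moreover $R_{0,0}=(-\log s,-1)$, and at $\lambda=0$
\begin{equation}\label{jac}
\partial_{\lambda_1}R_{0,\lambda}=\Big(O\Big(\frac{\log s}s\Big),\ \frac3s\Big),\qquad
\partial_{\lambda_2}R_{0,\lambda}=\Big(\frac1s,\ 0\Big).
\end{equation}}

\pf{Proof} Put $b=2\alpha$ and
$$P(x)=\frac{b^2}{b^2+\ell^2}\,(\ell^2+x^2)\Big(1-\frac xb\Big),\qquad \kappa=\frac6\pi\Big(\lambda_1+\frac1b\Big)\ell^3,\qquad|\lambda_1|\le\frac1{2b}.$$
Then $P(b)=0$ and $P'(b)=-2\alpha$. On $[-\delta,b)$, with $\delta\le1$ to be chosen, we look for $\phi=P+\rho$ with $\rho''''=-2\kappa(P+\rho)^{-2}$ and
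\begin{equation}\label{bc}
\rho(b)=\rho'(b)=0,\qquad\rho''(\alpha)=\rho'''(\alpha)=0.
\end{equation}

\noindent{\it Step 1: existence.} Suppose that $|\rho''''|\le\ell^3P^{-2}$ and that (\ref{bc}) holds. The function $P$ is comparable to $b-x$ on $[\alpha,b)$, and to $(\ell+|x|)^2$ on $[-1,\alpha]$. Successive integrations give, with constants independent of $\delta$,
$$\begin{array}{lll}
\alpha\le x<b:&|\rho'''|\lesssim\ell^3(b-x)^{-1},&|\rho|\lesssim\ell^3(b-x)^{3/2},\\[3pt]
0\le x\le\alpha:&|\rho^{(j)}|\lesssim\ell^3(\ell+x)^{-j}\ \ (j=1,2,3),&|\rho|\lesssim\ell^3|\log\ell|,\\[3pt]
-\delta\le x\le0:&|\rho^{(j)}|\lesssim(\ell+|x|)^{3-j}\ \ (j=1,2,3),&|\rho|\lesssim\ell^3|\log\ell|+|x|^3.
\end{array}$$
In particular
\begin{equation}\label{small}
|\rho|\lesssim\big(\ell|\log\ell|+\max(-x,0)\big)P.
\end{equation}
Fix $\delta$ small. For small $\ell$, the contraction principle in the norm $\sup|\rho|/P$ gives a solution with $|\rho|\le P/2$. It is continuous in $\lambda_1$ and satisfies all the estimates above, and hence also (\ref{zero}).

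\smallskip\noindent{\it Step 2: the limit.} On $(0,b)$ we have $\phi\to P_{0,\alpha}$ in $C^4_{loc}$ as $\ell\to0$. So $C\to1$, and normalizing does not change any limit. For fixed $x<0$, the substitution $y=\ell\xi$, (\ref{small}) and dominated convergence give
$$\ell^3\int_x^\alpha\frac{dy}{\phi(y)^2}\longrightarrow\int_\R\frac{d\xi}{(1+\xi^2)^2}=\frac\pi2 .$$
Thus $\rho'''(x)=2\kappa\int_x^\alpha\phi^{-2}\to6(\lambda_1+1/b)$, while $\rho,\rho',\rho''$ tend to zero at $x=0$. Consequently
$$\phi\longrightarrow x^2+\lambda_1x^3\quad\mbox{in }C^4_{loc}([-\delta,0)),$$
uniformly in $\lambda_1$. Define
\begin{equation}\label{s}
s=\lambda_2+\frac2\delta+\int_{-\delta/2}^x\frac{dy}{\phi(y)},\qquad L=s(\alpha),
\end{equation}
and let $R_{\ell,\lambda}$ be the normalized solution in this coordinate. For small $\lambda$ it is defined on $s\ge2/\delta$. It converges to the solution $R_{0,\lambda}$ given by (\ref{s}) and the profile $x^2+\lambda_1x^3$, whose curvature is $-1-3\lambda_1x$.

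When $\lambda_1=0$ we have $x=-1/(s-\lambda_2)$ and $u=-\log(s-\lambda_2)$. Differentiating (\ref{s}) at fixed $s$ and $\lambda=0$ gives $\partial_{\lambda_1}x=x^2\log(2|x|/\delta)$. These formulas imply (\ref{jac}).

\smallskip\noindent{\it Step 3: the family is a cap.} By (\ref{s}), $L\gtrsim1/\ell$, so (R1) follows from Step 2. Condition (R3), and (R2) for $s\ge L$, follow from (\ref{tip}).

On $[-\delta,\alpha]$ the curvature is uniformly bounded and $\phi\lesssim(\ell+|x|)^2$. We have $s\lesssim(\ell+|x|)^{-1}$ for $x\le0$, and $1+L-s\lesssim(\ell+x)^{-1}$ for $0\le x\le\alpha$. This gives the rest of (R2).

Finally $\phi'$ and $\phi\phi'''$ are uniformly bounded, so $|\dot R|\lesssim1$. Also $c=\kappa/(2\alpha\sqrt C)\gtrsim\ell^3\gtrsim L^{-3}$. This is (R4).\epf

\subsection{The gluing construction}

Fix a nonempty set $I$, and let $M_I=M\setminus\{p_i:i\in I\}$ and $m=2|I|$. Choose a coordinate $z=e^{-(s+\sqrt{-1}\theta)}$ at each $p_i$, $i\in I$. Take $S\ge1$ so large that the {\it ends} $\{s\ge S\}$ are disjoint and contain no $p_j$, and put $s=S$ on the rest of $M_I$. Let $\eta$ be a smooth cutoff function, equal to $0$ near $\{s\le S\}$ and to $1$ near $\{s\ge S+1\}$.

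Let $h$ be a conformal metric on $M_I$ which equals $ds^2+d\theta^2$ on the ends, equals $|z|^{2\alpha_j-2}|dz|^2$ near $p_j$ for $j\notin I$, and is smooth elsewhere. Write $\Delta=\Delta_h$, and let $K_h$ be the curvature of $h$ on $M^*$. For $U=(u,K)$ put
$$\F(U)=\Delta U-(K_h,0)+N(U).$$
If $\F(U)=0$, then $e^{2u}h$ has curvature $K$ and satisfies (\ref{EL}) with $C=1$.

Equations are understood in the sense of distributions on all of $M_I$. Near $p_j$, $j\notin I$, the density of $h$ lies in $L^q$ for some $q>1$. Hence bounds on $W$ and $\Delta W$ give local $W^{2,q}$ and H\"older bounds on $W$. For $\R^2$-valued functions define
$$\|W\|=\sup e^{s/2}|W|,\qquad Y=\{f\in L^\infty:\|f\|<\infty\},\qquad X=\{W\in Y:\Delta W\in Y\},$$
where $X$ carries the graph norm.

\head{Lemma 3.}{\it If $V$ is a bounded matrix function tending to $0$ along the ends, then $\Delta+V:X\to Y$ is a Fredholm operator of index $-m$.}

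\pf{Proof} Multiplication by $V$ is compact from $X$ to $Y$, so we may take $V=0$. The operator $\Delta$ is injective by the maximum principle.

On an end, $\Delta W=f$ has a solution $W=O(e^{-s/2})$. Indeed, integrate the $\theta$-average of $f$ twice from $\infty$, and convolve the remainder with $-\frac1{2\pi}\sum_{k\ge1}k^{-1}e^{-k|s|}\cos k\theta$. So in computing the cokernel we may assume that $f$ has compact support.

Then a bounded solution exists if and only if $\int f\,dh=0$. It is unique up to a constant and harmonic across each $p_i$, $i\in I$. It can be chosen in $X$ if and only if its values at these points agree. These are $|I|$ independent conditions on each component of $f$.\epf

Suppose now that we are given continuous approximate solutions $U_{\ell,\lambda}=(u,K)$ on $M_I$, for small $\ell>0$ and small $\lambda\in\R^m$. Suppose also that $e:\R^m\to Y$ is a linear map whose values are supported in $\{s\le S+1\}$. We make three assumptions.
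\begin{description}
\item[](G1) On the part $s\ge S+1$ of the $i$-th end, $U_{\ell,\lambda}$ is a cap of some type $(\beta,\alpha_i)$, with numbers $L_i$. The functions $U_{\ell,\lambda}$ and $\Delta U_{\ell,\lambda}$ depend continuously on $\lambda$, uniformly on compact sets.
\item[](G2) $\displaystyle\limsup_{\ell\to0}\,\sup_{|\lambda|\le r}\|\F(U_{\ell,\lambda})-e(\lambda)\|=o(r)$ as $r\to0$.
\item[](G3) We have $e^{2u}(1+K^2)\lesssim1$. As $(\ell,\lambda)\to0$, the matrix $V=N'(U_{\ell,\lambda})$ converges uniformly on compact sets to some $V_0$. The equation $\Delta W+V_0W+e(\nu)=0$ has only the zero solution $(W,\nu)\in X\times\R^m$.
\end{description}
Let $\sigma=\min(1,e^{-\alpha_i(s-L_i)})$ on the $i$-th end and $\sigma=1$ elsewhere, and put
$$\|f\|_*=\sup e^s\sigma^{-1}|f|.$$
By (R2) and (G3),
\begin{equation}\label{sig}
e^{2u}(1+K^2)\lesssim\sigma .
\end{equation}

\head{Proposition 2.}{\it For small $(\ell,\lambda)$ and $\|f\|_*<\infty$, the equation
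$$\Delta W+VW+e(\nu)=f$$
has a unique solution $(W,\nu)\in X\times\R^m$, and $\|W\|+|\nu|\lesssim\|f\|_*$.}

\pf{Proof} By Lemma 3 the left side is a Fredholm operator of index $0$ from $X\times\R^m$ to $Y$. So it suffices to prove the estimate. If it fails, there are parameters $(\ell_a,\lambda_a)\to0$, $a=1,2,\dots$, and solutions with
$$\|W_a\|+|\nu_a|=1,\qquad\|f_a\|_*\to0.$$
We pass to subsequences freely. By (G3), $\nu_a\to0$ and $W_a\to0$ on compact sets. Hence on one end there are points, with coordinates $s_a\to\infty$, at which $e^{s_a/2}|W_a|\ge1/2$. Let $(\beta,\alpha)$ and $L_a$ be the type and the numbers of the cap on this end.

\smallskip\noindent{\it Case 1: $|s_a-L_a|\to\infty$.} By (R2), the functions $e^{s_a/2}W_a(s_a+t,\theta)$ converge to a nonzero harmonic function on $\R\times S^1$ bounded by $e^{-t/2}$. Its Fourier coefficients are combinations of $1,t$ or of $e^{\pm kt}$, so they all vanish. This is a contradiction.

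\smallskip\noindent{\it Case 2: $s_a-L_a$ is bounded.} The functions $\widehat W_a=e^{L_a/2}W_a(L_a+t,\theta)$ converge to a nonzero solution $\widehat W$ of the linearized equation at $F_{\beta,\alpha}$, with $|\widehat W|\le e^{-t/2}$. By Proposition 1 and (R4), this is possible only if $\beta=0$, $\alpha=k$ is an integer, and the $k$-th Fourier coefficient $w$ of $\widehat W$ is a nonzero multiple of $Z_+$.

Let $w_a$ be the $k$-th Fourier coefficient of $\widehat W_a$. For $t\ge S+1-L_a$ it solves (\ref{mode}) with a right side $\widehat f_a$, and
$$|w_a|\le e^{-t/2},\qquad|\widehat f_a|\le e^{-L_a/2}e^{-t}\min(1,e^{-kt}).$$
By (R2), $|\ddot w_a-k^2w_a|\lesssim e^{-(k+1/2)t}$ for $t\ge0$. Variation of constants gives vectors $B_a\in\mathbb C^2$ such that
\begin{equation}\label{B}
|w_a-B_ae^{-kt}|+|\dot w_a+kB_ae^{-kt}|\lesssim e^{-(k+1/2)t}\qquad(t\ge0).
\end{equation}
Since this is uniform in $a$, we have $B_a\to\lim_{t\to\infty}e^{kt}w(t)$. By Proposition 1(3), the first components $B_{a,1}$ have a nonzero limit.

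We now apply (\ref{wr}) to $w_a$ and the exact solution $Z_a=e^{kt}(\dot u_a+k,\dot K_a)$ which belongs to the cap itself. Let $c_a$ be the constant in (R3). By (R2)--(R4), $|Z_a|+|\dot Z_a|\lesssim e^{kt}$, and as $t\to+\infty$
$$e^{-kt}Z_a\to(0,c_a),\qquad e^{-kt}\dot Z_a\to(0,kc_a).$$
With (\ref{B}) this gives $\omega(w_a,Z_a)\to-2kc_aB_{a,1}$.

At $t_a=S+2-L_a$, equation (\ref{mode}) gives $|w_a|+|\dot w_a|\lesssim e^{L_a/2}$. So at this point
$$|\omega(w_a,Z_a)|\lesssim e^{(1/2-k)L_a}\le e^{-L_a/2}.$$
Moreover
$$\int_{t_a}^\infty|\widehat f_a||Z_a|\,dt\lesssim e^{-L_a/2}\Big(\int_{t_a}^0e^{(k-1)t}dt+\int_0^\infty e^{-t}dt\Big)\lesssim L_ae^{-L_a/2}.$$
Hence $c_a|B_{a,1}|\lesssim L_ae^{-L_a/2}$. But $c_a\gtrsim L_a^{-3}$ by (R4), so $B_{a,1}\to0$. This is again a contradiction.\epf

\head{Proposition 3.}{\it Assume {\rm(G1)--(G3)}. For each small $r>0$ and all sufficiently small $\ell$, there are $\lambda\in\R^m$ and $W\in X$ with
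$$|\lambda|\le r,\qquad\|W\|\le r,\qquad\F(U_{\ell,\lambda}+W)=0.$$
The corresponding metric is an extremal metric in $M_{\{\alpha_1,\dots,\alpha_n\}}$ with $C=1$. It satisfies {\rm(\ref{log})}, where $c_j=0$ for $j\notin I$, and $c_i$ is the constant in {\rm(R3)} for $i\in I$.}

\pf{Proof} Write $U=U_{\ell,\lambda}$ and $Q(W)=N(U+W)-N(U)-VW$. By (\ref{sig}), for $\|W_1\|,\|W_2\|\le r\le1$,
$$\|Q(W_1)-Q(W_2)\|_*\lesssim r\,\|W_1-W_2\|.$$
For $|\lambda|\le r$ consider the equation $\F(U+W)=e(\lambda-\nu)$, that is,
\begin{equation}\label{fix}
\Delta W+VW+e(\nu)=e(\lambda)-\F(U)-Q(W).
\end{equation}
The function $e(\lambda)-\F(U)$ is supported in $\{s\le S+1\}$. By (G2), its norm $\|\cdot\|_*$ is an arbitrarily small multiple of $r$ if first $r$ and then $\ell$ are taken small. Proposition 2 and the contraction principle then give a unique solution of (\ref{fix}) with $\|W\|\le r$, and it has $|\nu|\le r$.

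For fixed $\ell$, the map $\lambda\mapsto\nu$ is continuous. Indeed, if $\lambda_a\to\lambda$, every subsequence of the solutions has a further subsequence which converges on compact sets. Its limit solves (\ref{fix}) for $\lambda$, and uniqueness applies. By Brouwer's theorem there is a $\lambda$ with $\nu=\lambda$. Then $\F(U+W)=0$.

The solution $U+W$ is smooth on $M^*$ by elliptic regularity, and it is continuous at $p_j$ for $j\notin I$. On the $i$-th end $W\to0$ and $s=-\log|z|$. So (R3) shows that the metric has angle $2\pi\alpha_i$ at $p_i$ and satisfies (\ref{log}). Its area and energy are finite because $|z|^{2\alpha_i-2}\log^2|z|$ is integrable near $0$.\epf

\subsection{Proof of Theorem B}

It remains to construct approximate solutions.

\smallskip\noindent{\it Case {\rm(1)}.} By Heins' theorem \cite{He}, the condition $\chi_I<0$ gives a conformal metric $g_0$ of curvature $-1$, with cusps at $p_i$ for $i\in I$ and angles $2\pi\alpha_j$ at $p_j$ for $j\notin I$. Choose the standard cusp coordinates, in which $g_0=s^{-2}(ds^2+d\theta^2)$, and take $S$ large. Write $g_0=e^{2u_0}h$ and $U_0=(u_0,-1)$. Then $\F(U_0)=0$; this holds across each $p_j$, $j\notin I$, because $u_0$ is bounded there.

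Write $\lambda=(\lambda^i)_{i\in I}$ with $\lambda^i\in\R^2$, and let $R^i$ be the family of Lemma 2 for the angle $\alpha_i$. For $\ell\ge0$ put
$$U_{\ell,\lambda}=U_0+\eta\,(R^i_{\ell,\lambda^i}-U_0)$$
on the $i$-th end, and $U_{\ell,\lambda}=U_0$ elsewhere. Then (G1) holds. Let $J(\nu)$ be the derivative of $U_{0,\lambda}$ at $\lambda=0$ in the direction $\nu$, and put
$$V_0=N'(U_0)=e^{2u_0}\begin{pmatrix}-2&1\\0&-2\end{pmatrix},\qquad e(\nu)=(\Delta+V_0)J(\nu).$$
The function $\F(U_{\ell,\lambda})$ is supported where $d\eta\ne0$. As $\ell\to0$ it converges uniformly to $\F(U_{0,\lambda})=e(\lambda)+O(|\lambda|^2)$. This is (G2).

The first two assertions of (G3) follow from Lemma 2. For the last one, let $\Delta W+V_0W+e(\nu)=0$ and put $(\psi,w)=W+J(\nu)$. By (\ref{jac}), $\psi$ and $w$ tend to $0$ along the ends, and
$$\Delta w=2e^{2u_0}w,\qquad\Delta\psi=2e^{2u_0}\psi-e^{2u_0}w.$$
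The maximum principle gives $w=0$ and then $\psi=0$. Thus $J(\nu)=-W=O(e^{-s/2})$. By (\ref{jac}) this forces $\nu=0$, and so $W=0$.

Proposition 3 now gives extremal metrics, and $c_i>0$ by (R4). Letting $r$ and $\ell$ tend to $0$, we get a sequence of them which converges to $g_0$ on compact subsets of $M_I$. None of them equals $g_0$, so infinitely many are distinct.

\smallskip\noindent{\it Case {\rm(2)}.} Write $\alpha=\alpha_i$ and $\beta=\beta_i$. By the definition of $\beta$,
$$\chi(M)+\sum_{j\ne i}(\alpha_j-1)+(-\beta-1)=0.$$
Solving a Poisson equation on $M$, we therefore get a flat metric $g_0$ with angles $2\pi\alpha_j$ at $p_j$, $j\ne i$. Near $p_i$ it has the form $|z^{-\beta-1}e^{f(z)}dz|^2$ with $f$ holomorphic. Since $\beta$ is not an integer, termwise integration gives
$$z^{-\beta-1}e^fdz=d(z^{-\beta}G),$$
with $G$ holomorphic and $G(0)\ne0$. Take a suitable multiple of $zG^{-1/\beta}$ as a new coordinate. Then $g_0=e^{2u_0}h$ with $u_0=\beta s$ on the end, and $\Delta u_0=K_h$.

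Put $L=1/\ell$. With the notation of Lemma 1, define
$$U^0=(u_0,0)+q_\lambda-Lv_\lambda,\qquad U_{\ell,\lambda}=U^0+\eta\,\big(R_\lambda(s-L)-U^0\big).$$
By Lemma 1 this is a cap of type $(\beta,\alpha)$ on $s\ge S+1$, and (G1) holds. On $S\le s\le S+1$,
$$R_\lambda(s-L)-U^0=\big(v_\lambda-(\beta,0)\big)s+O(e^{-\beta L/2})\quad\mbox{in }C^2.$$
On $\{s\le S+1\}$ we have $u=-(\beta+o(1))L$ and $K=O(L)$ as $(\ell,\lambda)\to0$. Hence $e^{2u}(1+K^2)\lesssim e^{-\beta L/2}$ there. It follows that
$$\F(U_{\ell,\lambda})=\Delta(\eta s)\,\big(v_\lambda-(\beta,0)\big)+O(e^{-\beta L/2}),$$
so (G2) holds with $e(\nu)=\Delta(\eta s)\,\nu$.

Here $V_0=0$. If $W\in X$ and $\Delta W+e(\nu)=0$, integration over $M_I$ gives $2\pi\nu=0$, and then $W=0$. So (G3) holds, and Proposition 3 gives extremal metrics. As $r$ and $\ell$ tend to $0$, these metrics tend to $0$ on compact subsets of $M_I$. Hence infinitely many are distinct. This proves Theorem B.\epf

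\section{Proof of Theorem A}

If $n>\chi(M)$, apply Theorem B(1) with $I=\{1,\dots,n\}$, for which $\chi_I=\chi(M)-n<0$.

Otherwise $M=S^2$ and $n\le2$. After a M\"obius transformation, $p_1=0$, and $p_2=\infty$ if $n=2$. For $n=2$ take the football $F_{\alpha_2,\alpha_1}$. For $n=1$ take $F_{1,\alpha_1}$, which is smooth at $\infty$ by elliptic regularity. In both cases the curvature is continuous on $S^2$.

The last assertion is Theorem B with $I=\{i\}$, in case (1) if $\beta_i<0$ and in case (2) otherwise.\epf

\section{Proof of Theorems C and D}

\noindent{\it Proof of Theorem C:} Near $p_i$ write $g=e^{2v}|dz|^2$, with $v=(\alpha-1)\log r+\varphi$, $r=|z|$ and $\alpha=\alpha_i$. The functions $\varphi$ and $K$ are bounded, and their Euclidean Laplacians are $O(r^{2\alpha-2})$. So their singularities are removable, and by the $W^{2,q}$ estimate they are $C^\gamma$ for every $0<\gamma<\min(2\alpha,1)$. Since $\alpha<1$, we may choose $\gamma>2\alpha-1$. Interior estimates on the annuli of radius $r$ give
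$$r|\nabla\varphi|+r|\nabla K|+r^2|\nabla^2K|=O(r^\gamma).$$
Put
$$q=K_{,zz}=K_{zz}-2v_zK_z,\qquad\xi=e^{-2v}K_{\bar z}.$$
The function $q$ is holomorphic on the punctured disk and is $O(r^{\gamma-2})$, so $q=O(1/r)$. Also $\xi=O(r^{1-2\alpha+\gamma})$, which tends to $0$.

The $1$-form $q\xi\,dz$ is globally defined on $M^*$. Since $\xi_{\bar z}=e^{-2v}\bar q$,
$$d(q\xi\,dz)=e^{-2v}|q|^2\,d\bar z\wedge dz.$$
The integrals of $q\xi\,dz$ over small circles about the $p_i$ tend to $0$. By Stokes' theorem, $q=0$.

Now $\xi\,\partial_z$ is a holomorphic vector field on $M$ which vanishes at every $p_i$. If $n>\chi(M)$ it must be zero, so $K$ is constant. In the last situation of the theorem, this constant would be positive by the Gauss--Bonnet formula. But Luo and Tian \cite{LT} proved that, for $n\ge3$ and all $\alpha_i<1$, such a metric on $S^2$ exists only if $2+\sum(\alpha_i-1)<2\min\alpha_i$.\epf

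\noindent{\it Proof of Theorem D:} Write $F=F_{\beta,\alpha}=(u,K)$ and $t=-\log|z|$. Let $g_\tau$ and $K_\tau$ be the metric and the curvature of $F(t+\tau)$. Put $G=\log|z-z_1|-\log|z-z_2|$, which is bounded near $0$ and $\infty$. On $H^1(S^2)\times H^1(S^2)$ consider
$$\Phi_\varepsilon(\psi,w)=\int_{S^2}\Big(2\langle\nabla\psi,\nabla w\rangle+2K_0w+(1-w^2)e^{2\psi+2\varepsilon G}\Big)dg_0.$$
By the Moser--Trudinger inequality, this is smooth in $(\psi,w,\varepsilon)$ for small $\varepsilon$. Its critical points are the weak solutions of
$$K_0-\Delta_{g_0}\psi=we^{2\psi+2\varepsilon G},\qquad\Delta_{g_0}w=(1-w^2)e^{2\psi+2\varepsilon G}.$$
They are continuous on $S^2$ by the $W^{2,q}$ estimate. So each of them gives an extremal metric $e^{2\psi+2\varepsilon G}g_0$ in the required K-Surface, with continuous curvature $w$.

\smallskip\noindent{\it Step 1: nondegeneracy.} The metrics $g_\tau$ form a curve of critical points of $\Phi_0$. Along it the Hessian is a compact perturbation of an invertible operator. We claim that its kernel is the tangent line of the curve. By translation we may take $\tau=0$.

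An element $W$ of the kernel is a bounded solution of $\Delta W+N'(F)W=0$ on the cylinder. By Proposition 1(2) it is radial. Then $\ddot W$ decays exponentially, so $\dot W\to0$ at both ends. The linearization of the first integral (\ref{kappa}), with $C=1$, is a nonzero linear form on the four-dimensional space of radial solutions. It vanishes on $W$, as we see by letting $t\to\infty$. It also vanishes on $\dot F$, $\partial_\alpha F$ and $\partial_\beta F$.

The derivative of the first component of $a_0\dot F+a_1\partial_\alpha F+a_2\partial_\beta F$ tends to $-a_1$ at $+\infty$ and to $a_2$ at $-\infty$. So these three solutions are independent and span the kernel of the linear form, and $W=a_0\dot F$.

\smallskip\noindent{\it Step 2: reduction.} We apply the Lyapunov--Schmidt reduction, as in \cite{AB}. On any compact interval of $\tau$, and for small $\varepsilon$, it gives a smooth function
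$$\mathrm{const}+\varepsilon\Gamma(\tau)+O(\varepsilon^2).$$
Its critical points yield critical points of $\Phi_\varepsilon$ within $O(\varepsilon)$ of the curve. Here $\Gamma$ is the restriction of $\partial_\varepsilon\Phi_\varepsilon|_{\varepsilon=0}$ to the curve:
$$\Gamma(\tau)=2\int(1-K_\tau^2)G\,dg_\tau=2\int G\,\Delta_{g_\tau}K_\tau\,dg_\tau=4\pi\big(K_\tau(z_1)-K_\tau(z_2)\big).$$
Since $\alpha\ne\beta$, $K(t)$ is strictly monotone and has finite limits. So $\Gamma$ never vanishes, and it tends to $0$ as $\tau\to\pm\infty$. On a large interval the reduced function therefore has an interior extremum for all small $\varepsilon>0$.

The curvature of the resulting metric is close in $H^1$ to some $K_\tau$ with $\tau$ in this interval, so it is not constant. The metric has four singular points, and none of the four numbers $\alpha,\beta,1\pm\varepsilon$ is an integer. By Theorem 1 it is not HCMU. Hence $K_{,zz}\not\equiv0$.\epf

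\head{Remark 2:} We do not claim that the metrics of Theorem B minimize the Calabi energy. The following problems are left open.
\begin{enumerate}
\item Does one logarithm suffice in every K-Surface? Theorem A leaves the case in which, for every $i$, $\beta_i\ge0$ and one of $\alpha_i,\beta_i$ is an integer.
\item When some angle exceeds $2\pi$, which K-Surfaces carry an extremal metric with bounded curvature, and in which of them does the Calabi energy attain its infimum?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AB} A. Ambrosetti and M. Badiale, Variational perturbative methods and bifurcation of bound states from the essential spectrum, Proc. Roy. Soc. Edinburgh Sect. A 128 (1998), 1131--1161.
\bibitem{AP} C. Arezzo and F. Pacard, Blowing up and desingularizing constant scalar curvature K\"ahler manifolds, Acta Math. 196 (2006), 179--228.
\bibitem{BP} S. Baraket and F. Pacard, Construction of singular limits for a semilinear elliptic equation in dimension 2, Calc. Var. 6 (1998), 1--38.
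\bibitem{BDM} D. Bartolucci, F. De Marchis and A. Malchiodi, Supercritical conformal metrics on surfaces with conical singularities, Int. Math. Res. Not. (2011), 5625--5643.
\bibitem{Ca} E. Calabi, Extremal K\"ahler metrics, in: Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton, 1982, 259--290.
\bibitem{CCW} Q. Chen, X. X. Chen and Y. Y. Wu, The structure of HCMU metric in a K-surface, Int. Math. Res. Not. (2005), 941--958; arXiv:math/0507380.
\bibitem{CW} Q. Chen and Y. Y. Wu, Character 1-form and the existence of an HCMU metric, Math. Ann. 351 (2011), 327--345.
\bibitem{CWX} Q. Chen, Y. Y. Wu and B. Xu, HCMU metrics with cusp singularities and conical singularities, arXiv:1302.6655.
\bibitem{C98} X. X. Chen, Weak limits of Riemannian metrics in surfaces with integral curvature bound, Calc. Var. 6 (1998), 189--226.
\bibitem{C99} X. X. Chen, Extremal Hermitian metrics on Riemann surfaces, Calc. Var. 8 (1999), 191--232.
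\bibitem{C00} X. X. Chen, Obstruction to the existence of metric whose curvature has umbilical Hessian in a K-surface, Comm. Anal. Geom. 8 (2000), 267--299.
\bibitem{He} M. Heins, On a class of conformal metrics, Nagoya Math. J. 21 (1962), 1--60.
\bibitem{HS} A. D. Hwang and M. A. Singer, A momentum construction for circle-invariant K\"ahler metrics, Trans. Amer. Math. Soc. 354 (2002), 2285--2325.
\bibitem{LZ} C. S. Lin and X. H. Zhu, Explicit construction of extremal Hermitian metrics with finite conical singularities on $S^2$, Comm. Anal. Geom. 10 (2002), 177--216.
\bibitem{LX} S. Lu and B. Xu, The moduli space of HCMU surfaces, arXiv:2501.00808.
\bibitem{LT} F. Luo and G. Tian, Liouville equation and spherical convex polytopes, Proc. Amer. Math. Soc. 116 (1992), 1119--1129.
\bibitem{MPU} R. Mazzeo, D. Pollack and K. Uhlenbeck, Moduli spaces of singular Yamabe metrics, J. Amer. Math. Soc. 9 (1996), 303--344.
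\bibitem{Mc} R. C. McOwen, Point singularities and conformal metrics on Riemann surfaces, Proc. Amer. Math. Soc. 103 (1988), 222--224.
\bibitem{MW} Y. Meng and Z. Wei, Classification of non-CSC extremal K\"ahler metrics on K-surfaces $S^2_{\{\alpha\}}$ and $S^2_{\{\alpha,\beta\}}$, arXiv:2407.07537.
\bibitem{MP} G. Mondello and D. Panov, Spherical surfaces with conical points: systole inequality and moduli spaces with many connected components, Geom. Funct. Anal. 29 (2019), 1110--1193.
\bibitem{Tr} M. Troyanov, Prescribing curvature on compact surfaces with conical singularities, Trans. Amer. Math. Soc. 324 (1991), 793--821.
\bibitem{WZ} G. F. Wang and X. H. Zhu, Extremal Hermitian metrics on Riemann surfaces with singularities, Duke Math. J. 104 (2000), 181--210.
\end{thebibliography}

\end{document}
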